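\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{\it Example}
\newtheorem{remark}[definition]{\it Remark}
\numberwithin{equation}{section}
\newcommand{\bpf}{\noindent{\it Proof.~~}}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ot}{\otimes}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\GL}{\operatorname{GL}}

\title{\Large\bf CONNECTIONS AND MODULES OF COVARIANTS OVER LOG TERMINAL SINGULARITIES}
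\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the reflexive modules that admit a connection over a complex Kawamata log terminal singularity of any dimension. No integrability is assumed. They are exactly the modules of covariants of the fundamental group of the regular locus. This solves the existence problem of Eriksen and Gustavsen for all such singularities. It follows that a module with a connection is maximal Cohen--Macaulay and has an integrable connection, and that the tangent module has a connection only at a quotient singularity. We also show that, over any complete intersection regular in codimension two, a maximal Cohen--Macaulay module with a connection is free.
\end{abstract}

\section*{Introduction}

On a smooth complex variety, a coherent sheaf with a connection is locally free, whatever the curvature may be. At a singular point this fails, and one is led to ask which modules carry a connection. This is the problem posed by Eriksen and Gustavsen in \cite{eg08}. One supply of such modules is evident. If a Galois cover of the singularity is unramified in codimension one, then each representation of its group yields a module of covariants, on which the differential induces an integrable connection. The main result of this paper is that over a Kawamata log terminal (klt) singularity there are no other reflexive examples. In particular, the local counterpart of Atiyah's question \cite{a57}, whether a connection can be replaced by an integrable one, has a positive answer for these singularities. The difficulty is that a connection with curvature has no monodromy representation from which a cover could be built. We obtain one by degenerating the singularity to a cone, where the curvature has to vanish for slope reasons. Then we carry the resulting finite structure group back.

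In dimension two, klt singularities are quotient singularities, and all their reflexive modules are modules of covariants \cite{h78}. In higher dimensions, the best result known to us is \cite[Theorem~16]{eg08}: over a simple hypersurface singularity of dimension at least three, a maximal Cohen--Macaulay module with a connection is free. It was conjectured for threefolds from the computations in \cite{eg07}, and its proof uses the list of all maximal Cohen--Macaulay modules. Two further threefolds with a finite list are treated in \cite{eg08}. Our argument needs no classification of modules, and it allows non-isolated singularities and arbitrary reflexive modules. For \emph{integrable} connections the conclusion is essentially Braun's finiteness theorem \cite{b21}, which we use (see also \cite{gkp16}). We borrow two techniques. The improvement of a lattice by elementary transformations goes back to Langton \cite{l75}, and we follow Chen and Sun \cite{cs20} (see \cite{h26} for a version with valuations). Negativity of the cotangent bundle was used to control holomorphic connections on projective manifolds by Biswas \cite{b98}.

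Section~1 fixes conventions and collects facts about depth and about graded modules over klt cones. In Section~2 we extend a module with a connection across a degeneration to a cone, and we prove that this extension controls the module. The proof needs a depth estimate for one-parameter deformations of Du Val singularities, which we establish by induction on the Milnor number. The classification theorem and its consequences are in Section~3. The Appendix treats complete intersections, which need not be klt, by a separate and elementary argument.

\section{Preliminaries}

Rings are Noetherian $\C$-algebras and modules are finitely generated. Complete local rings have residue field $\C$ unless we say otherwise. For a complete local ring $R$, or an algebra of finite type over one, $\Omega_R$ is the finite module of differentials, so that derivations are continuous on the complete subring. An open set is \emph{big} if its complement has codimension at least two. A \emph{quasi-\'etale cover} is a finite extension of normal domains that is \'etale over a big open set. We abbreviate ``maximal Cohen--Macaulay'' to MCM. The term klt includes the condition of being $\Q$-Gorenstein. Recall that klt singularities are rational, hence Cohen--Macaulay, and that their quasi-\'etale covers are klt.

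\begin{definition}[\cite{eg08}]
A \emph{connection} on a reflexive module $M$ over a normal domain $R$ is a $\C$-linear map
\[
\nabla:M\longrightarrow (M\ot\Omega_R)^{**}=\operatorname{Hom}_R(\Der R,M)
\]
such that $\nabla(fm)=f\nabla m+m\ot df$. It is \emph{integrable} if its curvature vanishes.
\end{definition}

Equivalently, $\nabla$ is a connection on the vector bundle defined by $M$ on a big regular open set. Hence connections pass to direct summands and to reflexive tensor constructions. They also pass to reflexive pull-backs along quasi-\'etale covers, and along flat maps to normal rings. If $R\subseteq R'$ is a Galois quasi-\'etale cover with group $G$, and $V$ is a finite-dimensional representation of $G$, we call $(R'\ot V)^G$ a \emph{module of covariants}. The differential of $R'$ induces an integrable connection on it.

The double dual in the definition matters, as the following standard fact shows.

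\begin{lem}\label{free}
Let $R$ be a complete local domain. If an $R$-module $M$ has a $\C$-linear map $M\to M\ot\Omega_R$ satisfying the Leibniz rule, then $M$ is free.
\end{lem}
\bpf
We may assume $\dim R>0$. Choose a local homomorphism $R\to\C[[t]]$ that sends the generic point into the locus where $M$ is locally free. The pull-back of $M$ has a connection, and the operator $\nabla_{d/dt}$ preserves its torsion submodule. This submodule is finite-dimensional, and $[\nabla_{d/dt},t]=1$ on it. Taking traces shows that it is zero. Hence $\dim_\C M/\fm M=\operatorname{rank}M$, and $M$ is free.
\epf

In particular, suppose that $R$ has a regular quasi-\'etale cover. Then a reflexive $R$-module with a connection becomes free on this cover. It is a direct summand of that free module, so it is MCM.

Next, we need a Lefschetz-type statement (cf.\ \cite{sga2,k13}).

\begin{lem}\label{depth}
Let $(O,\fp)$ be a normal local quotient of a regular ring, with $\dim O\geq4$. Let $s\in\fp$ be non-zero with $O/s$ normal. Let $F$ be a reflexive $O$-module, and put $N=F/sF$. If $N^{**}/N$ has finite length and $\operatorname{depth}N^{**}\geq3$, then $N=N^{**}$. (Here the duals are taken over $O/s$.)
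\end{lem}
\bpf
We have $H^2_\fp(N)=H^2_\fp(N^{**})=0$, so $s$ acts surjectively on $H^2_\fp(F)$. Since $F$ is reflexive, $\operatorname{depth}F_{\mathfrak q}+\dim O/\mathfrak q\geq3$ for all primes $\mathfrak q\neq\fp$. By Grothendieck's finiteness theorem \cite[Exp.~VIII]{sga2}, $H^2_\fp(F)$ is finitely generated, and it vanishes by Nakayama's lemma. As $H^1_\fp(F)=0$ too, we get $H^1_\fp(N)=0$. Finally, $N^{**}/N$ embeds in $H^1_\fp(N)$.
\epf

By a \emph{klt cone} we mean a finitely generated graded domain $A=\bigoplus_{k\geq0}A_k$ of dimension $n\geq2$ such that $A_0=\C$, the degrees that occur generate $\Z$, and $\Spec A$ is klt. Put
\[
W=\operatorname{Proj}A[u],\qquad \deg u=1 .
\]
The points of $\Spec A[u]$ with non-trivial stabiliser form a set of codimension at least two. Hence the quotient map is a $\C^*$-torsor over a big open subset of $W$, and $W$ is a klt Fano variety \cite{k04}.

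Let $N$ be a torsion-free graded $A$-module, and let $\widetilde N$ be the sheaf on $W$ associated to $N[u]$. With $H=\cO_W(1)$, we define the slope
\[
\mu(N)=\frac{c_1(\widetilde N)\cdot H^{n-1}}{\operatorname{rank}(N)\,H^n}.
\]
Then $\mu(N(a))=\mu(N)+a$, where $N(a)_k=N_{a+k}$. We use this formula to extend slopes to modules graded by $\frac1m\Z$, which are direct sums of shifts of $\Z$-graded ones. For fixed $m$ and bounded rank, the slopes lie in a discrete subgroup of $\Q$.

The $\C^*$-action on the open set $\Spec A=\{u\neq0\}$ extends to $W$. It preserves the Harder--Narasimhan filtration of $\widetilde N$, so this filtration comes from graded submodules of $N$. Write $\mu_{\max}$ and $\mu_{\min}$ for its extreme slopes. We use two standard properties. A homomorphism $N\to P$ of degree zero vanishes if $\mu_{\min}(N)>\mu_{\max}(P)$. Also, in characteristic zero,
\[
\mu_{\max}\big((N\ot P)^{**}\big)=\mu_{\max}(N)+\mu_{\max}(P).
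\]
We grade $\Omega_A$ so that $d$ has degree zero, and denote the Euler derivation of $A$ by $E$.

\begin{lem}\label{neg}
For every klt cone, $\mu_{\max}(\Omega_A^{**})<0$.
\end{lem}
\bpf
First we recall why every non-zero saturated subsheaf $F\subseteq\Omega_W^{**}$ has negative degree (cf.\ \cite[Proposition~3.6]{ll23}). Ou's theorem \cite[Theorem~1.4]{o23} concerns a $\Q$-factorial log canonical projective variety with nef anticanonical class. It says that every torsion-free quotient of the tangent sheaf has non-negative degree on every movable curve class. Apply it to a small $\Q$-factorialisation of $W$. There $-c_1(F)$ is pseudo-effective by \cite{bdpp}. This variety is of Fano type, so $-c_1(F)$ is $\Q$-linearly equivalent to an effective divisor \cite{bchm}. Thus $\deg F\leq0$, with equality only if $\det F$ is torsion in the class group of $W$.

In the case of equality, the associated cyclic cover of $W$ is a klt Fano variety with a non-zero reflexive form of positive degree. This is impossible. Such a variety is rationally connected \cite{z06}, and so it has no such forms \cite[Theorem~5.1]{gkkp}.

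Now we work on a big open subset of $W$. Contraction with $E$ gives a map $\iota:\widetilde\Omega_A\to\cO_W$. By the Euler sequence, its kernel is a subsheaf of $\Omega_W$. Suppose that $0\neq F\subseteq\widetilde\Omega_A$ has non-negative degree. We have $\deg\iota(F)\leq0$, and $F\cap\ker\iota$ has negative degree unless it is zero. Hence $\iota:F\to\cO_W$ is an isomorphism in codimension one. This gives an invariant one-form $\eta$ with $\eta(E)=1$, that is, a connection on $\cO_W(1)$ over a big open set. But a big open set contains a smooth complete curve, and $\cO_W(1)$ has positive degree on it, a contradiction.
\epf

Braun's theorem \cite[Theorem~1]{b21} states that the regular locus of a small neighbourhood of a klt point has finite fundamental group. Therefore the fundamental group $\Gamma$ of the regular locus of $\Spec A$ is finite. Its universal cover defines a Galois quasi-\'etale cover $A\subseteq A'$. The grading lifts to a $\Gamma$-invariant grading of $A'$ by $\frac1{|\Gamma|}\Z$.

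\begin{lem}\label{flat}
Let $m$ be a multiple of $|\Gamma|$. Let $N$ be a reflexive $\frac1m\Z$-graded $A$-module with an integrable connection of degree zero. Then $N\cong(A'\ot V)^\Gamma$ for a $\frac1m\Z$-graded representation $V$ of $\Gamma$, and the connection is induced by $d$.
\end{lem}
\bpf
Put $N'=(N\ot A')^{**}$. It is a flat bundle on a simply connected big open subset of $\Spec A'$. Let $V$ be the space of its horizontal holomorphic sections. A basis of $V$ is a frame on this set, and its members extend by reflexivity. The torus defining the grading preserves $V$, so $V$ is spanned by homogeneous sections. Homogeneous holomorphic sections belong to $N'$. Thus $N'=A'\ot V$, and we take $\Gamma$-invariants.
\epf

\section{Connections and degenerations}

Throughout this section, $R$ is a complete normal local domain of dimension $n\geq3$.

\begin{definition}
A \emph{klt degeneration} of $R$ is a multiplicative filtration by ideals $R=\fa_0\supset\fa_1=\fm\supseteq\fa_2\supseteq\cdots$ that defines the $\fm$-adic topology, and whose associated graded ring $A$ is a klt cone of dimension $n$.
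\end{definition}

Fix such a degeneration, and let $\Gamma$ and $A'$ be as above. By Lemma~\ref{neg}, we can choose a multiple $m$ of $|\Gamma|$ such that
\begin{equation}\label{m}
\frac1m\leq-\mu_{\max}(\Omega_A^{**}).
\end{equation}
Consider the extended Rees algebra
\[
\cR=R[s]\big[\,\fa_ks^{-mk}: k\geq1\,\big]\subseteq R[s,s^{-1}],\qquad \deg R=0,\quad \deg s=-\tfrac1m .
\]
It is of finite type over $R$, and
\[
\cR/s\cR=A,\qquad \cR[s^{-1}]=R[s,s^{-1}],\qquad \cR_0=R .
\]
In particular, $\cR$ is normal. It has a unique maximal graded ideal, and this ideal contains $s$.

Let $M\neq0$ be a reflexive $R$-module. A \emph{lattice} for $M$ is a reflexive graded $\cR$-submodule $\cM\subseteq M[s,s^{-1}]$ with $\cM[s^{-1}]=M[s,s^{-1}]$. The reflexive hull of $\cR M$ is an example. For any lattice, $N=\cM/s\cM$ is a torsion-free graded $A$-module, and we put
\[
\Phi(\cM)=\mu_{\max}(N)-\mu_{\min}(N).
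\]

\begin{lem}[cf.\ \cite{cs20,h26}]\label{hecke}
There is a lattice with $\Phi(\cM)<1/m$.
\end{lem}
\bpf
Suppose that $\Phi(\cM)\geq1/m$. Let $\mu_1>\mu_2>\dots>\mu_l$ be the Harder--Narasimhan slopes of $N$, and let $N_1$ be the first term of the filtration. As $N/N_1$ is torsion-free over $A$, the kernel $\cM'$ of $\cM\to N/N_1$ is reflexive, and so it is a lattice. There is an exact sequence
\[
0\longrightarrow (N/N_1)(1/m)\longrightarrow\cM'/s\cM'\longrightarrow N_1\longrightarrow0 .
\]
The middle term has $\mu_{\max}\leq\max(\mu_1,\mu_2+1/m)$ and $\mu_{\min}\geq\mu_l+1/m$. Therefore
\[
\Phi(\cM')\leq\max(\mu_1-\mu_l-1/m,\;\mu_2-\mu_l)<\Phi(\cM).
\]
The values of $\Phi$ are non-negative and lie in a discrete subgroup of $\Q$, so this process stops.
\epf

A connection $\nabla$ on $M$ extends to a connection of degree zero on $M[s,s^{-1}]$ by the rule $\nabla(xs^k)=s^k\nabla x+x\ot d(s^k)$. The next proposition shows that a lattice of small $\Phi$ leaves no room for poles or for curvature on the cone.

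\begin{prop}\label{lattice}
If $M$ has a connection, then there is a lattice $\cM$ such that
\begin{itemize}
\item[1)] the connection of $M[s,s^{-1}]$ restricts to a connection on $\cM$;
\item[2)] $(\cM/s\cM)^{**}\cong(A'\ot V)^\Gamma$ for a representation $V$ of $\Gamma$ placed in degree zero.
\end{itemize}
\end{prop}
\bpf
Take $\cM$ from Lemma~\ref{hecke}, and put $N=\cM/s\cM$. Let $\Omega(\log)$ be the reflexive module of forms on $\Spec\cR$ with logarithmic poles along $s=0$. Over the regular locus of $\Spec A$, its reduction modulo $s$ is $\Omega_A\oplus A\,ds/s$. Let $k\geq0$ be the least integer such that
\[
s^k\nabla\cM\subseteq(\cM\ot\Omega(\log))^{**}.
\]
Suppose that $k>0$. By the Leibniz rule, $s^k\nabla$ reduces to an $A$-linear map of degree zero
\[
N\longrightarrow\big(N\ot(\Omega_A\oplus A)\big)^{**}(-k/m),
\]
which is non-zero by the choice of $k$. By Lemma~\ref{neg}, the maximal slope of the target is $\mu_{\max}(N)-k/m$. This is less than $\mu_{\min}(N)$, a contradiction. Hence $k=0$, and modulo $s$ we can write
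\[
\nabla=\nabla^0+\varrho\,\frac{ds}s .
\]
Here $\nabla^0$ is a connection on $N^{**}$ and $\varrho$ is an endomorphism of $N^{**}$, both of degree zero.

The curvature of $\nabla^0$ is an $A$-linear map $N^{**}\to(N\ot\Omega_A\ot\Omega_A)^{**}$ of degree zero. By (\ref{m}), the maximal slope of the target is at most $\mu_{\max}(N)-2/m<\mu_{\min}(N)$. So the curvature vanishes, and Lemma~\ref{flat} gives
\[
N^{**}=\bigoplus_{\lambda\in\frac1m\Z}(A'\ot V_\lambda)^\Gamma ,
\]
where $V_\lambda$ is the space of horizontal sections of degree $\lambda$. Taking a power of the determinant shows that the summand indexed by $\lambda$ has slope $-\lambda$. Since $\Phi(\cM)<1/m$, only one $\lambda$ occurs. Replacing $\cM$ by $s^{m\lambda}\cM$, which does not change $\Phi$, we may assume that $\lambda=0$. This proves 2).

The Euler derivation of $\cR$ kills $R$ and sends $s$ to $-s/m$. Covariant differentiation along it is therefore the degree operator of $M[s,s^{-1}]$. Reducing modulo $s$, we obtain
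\[
\deg=\nabla^0_E-\frac1m\,\varrho .
\]
Both $\deg$ and $\nabla^0_E$ annihilate $V=V_0$, so $\varrho=0$. Thus $\nabla$ has no pole along $s=0$, which proves 1).
\epf

To pass from the cone back to $R$, we have to remove the double dual in 2). The only obstacle lies in codimension two on $\Spec A$. For an integer $\nu\geq0$, consider the following statement.
\begin{itemize}
\item[$(D_\nu)$] Let $Z$ be a complete local ring of dimension three. Suppose that there is a non-zero-divisor $w$ such that $Z/w$ is regular, or is a Du Val singularity of Milnor number at most $\nu$. Then every reflexive $Z$-module with a connection is MCM.
\end{itemize}

\begin{prop}\label{back}
Assume $(D_\nu)$. Suppose that $R$ has a klt degeneration such that, at each point of codimension two, $\Spec A$ is regular or is transversally Du Val of Milnor number at most $\nu$. Then every reflexive $R$-module $M$ with a connection is MCM and is a module of covariants.
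\end{prop}
\bpf
Take $\cM$ and $V$ from Proposition~\ref{lattice}. The sheaf $\cM$ is locally free on a big open set that meets $\Spec A$ in a big open set. We regard its frame bundle there as a $\GL(V)$-torsor. For a finite-dimensional algebraic representation $B$ of $\GL(V)$, let $\cM_B$ be the reflexive extension of the associated bundle, and define $M_B$ in the same way. The module $\cM_B$ has a connection, and
\begin{equation}\label{incl}
\cM_B/s\cM_B\subseteq(\cM_B/s\cM_B)^{**}=(A'\ot B)^\Gamma ,
\end{equation}
with $B$ in degree zero. The right-hand side is MCM over $A$ because $A'$ is klt.

We claim that (\ref{incl}) is an equality. This is clear at the points of $\Spec A$ of codimension at most one. Let $\fp$ have codimension two in $\Spec A$. Complete $\cR_\fp$, choose a coefficient field $K\supseteq\C$, and extend it to its algebraic closure $\overline K$. The resulting complete local ring $Z$ is three-dimensional and faithfully flat over $\cR_\fp$, and $Z/s$ is regular or Du Val of Milnor number at most $\nu$. The module $\cM_B\ot Z$ is reflexive and inherits a connection relative to $\overline K$.

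The field $K$ is finitely generated over $\C$, so $\overline K\cong\C$ as abstract fields. We can therefore apply $(D_\nu)$, which gives $\operatorname{depth}(\cM_B)_\fp=3$. Hence $\cM_B/s\cM_B$ has depth two at $\fp$, and (\ref{incl}) is an equality there. At points of higher codimension, equality follows from Lemma~\ref{depth} by induction on the codimension. This proves the claim.

For $B=V$, the claim says that $\cM/s\cM$ is MCM. So $\cM$ is MCM at the maximal graded ideal, and hence everywhere. Inverting $s$, we see that $M$ is MCM.

It remains to construct the cover. Let $F$ be the image of $\Gamma$ in $\GL(V)$. Since $\GL(V)/F$ is affine, there are a representation $B$ and a vector $\tau\in B$ with closed orbit and stabiliser $F$. By the claim, $1\ot\tau$ lifts to an element $\widetilde\tau\in\cM_B$ of degree zero. In particular, $\widetilde\tau\in M_B$. Let $P$ be the frame bundle of $M$ over a big regular open set $U\subseteq\Spec R$. Then $\widetilde\tau$ is an equivariant morphism $P\to B$.

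If $f$ is an invariant polynomial on $B$, then $f(\widetilde\tau)$ lies in $\cR_0=R$ and reduces modulo $s$ to $f(\tau)$. Thus the map from $U$ to $Q=\Spec\C[B]^{\GL(V)}$ induced by $\widetilde\tau$ extends to a morphism $\Spec R\to Q$. This morphism sends the closed point to the class of $\tau$.

By Luna's slice theorem \cite{l73}, that class has an \'etale neighbourhood $\Sigma\to Q$ with an equivariant morphism $B\times_Q\Sigma\to\GL(V)/F$. As $R$ is complete, $\Spec R\to Q$ lifts to $\Sigma$. We obtain an equivariant morphism
\[
P\longrightarrow B\times_Q\Sigma\longrightarrow\GL(V)/F ,
\]
that is, a reduction of $P$ to an $F$-torsor $U'\to U$. Normalise $R$ in a connected component of $U'$. This gives a Galois quasi-\'etale cover $R'$ with group $F'\subseteq F$, and $M\cong(R'\ot V)^{F'}$.
\epf

The hypothesis $(D_\nu)$ can now be proved by means of the proposition itself.

\begin{prop}\label{duval}
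The statement $(D_\nu)$ holds for all $\nu$.
\end{prop}
\bpf
If $\nu=0$, then $Z$ is regular and Lemma~\ref{free} applies. Assume $(D_{\nu-1})$. Let $Z/w=\C[[x,y,z]]/(f)$, where $f$ is a weighted homogeneous Du Val equation of degree $e$ and Milnor number $\nu$. The Jacobian algebra of $f$ has a monomial basis $g_1,\dots,g_\nu$, and $\deg g_i<e$ for all $i$. By versality,
\[
Z\cong\C[[x,y,z,w]]\Big/\Big(f+\sum_i a_i(w)g_i\Big),\qquad a_i(0)=0 .
\]
If all the $a_i$ vanish, then $Z$ has a regular quasi-\'etale cover. The remark after Lemma~\ref{free} then gives the result.

Otherwise, give $w$ the weight
\[
\max_{a_i\neq0}\ \frac{e-\deg g_i}{\operatorname{ord}a_i}>0 ,
\]
and rescale the four weights to be integers with greatest common divisor one. The weight filtration of $Z$ has associated graded ring
\[
A=\C[x,y,z,w]\Big/\Big(f+\sum_i c_iw^{k_i}g_i\Big),\qquad k_i>0,
\]
where the constants $c_i$ are not all zero. The fibre of $\Spec A$ over $w=0$ is the surface $f=0$. The other fibres are fibres of the miniversal deformation of $f$ over non-zero parameters. Their singularities are Du Val and correspond to proper subdiagrams of the Dynkin diagram of $f$ \cite{s80}. Their Milnor numbers are therefore less than $\nu$.

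By \cite{e78}, the total space $\Spec A$ has rational singularities. It is Gorenstein, so it is klt, and our filtration is a klt degeneration of $Z$. Along $w=0$, the space $\Spec A$ is regular away from the vertex, which has codimension three. Over $w\neq0$, the $\C^*$-action trivialises the family after a finite \'etale base change. Hence every singular point of codimension two is transversally Du Val of Milnor number at most $\nu-1$. Proposition~\ref{back} applies to $Z$ and proves $(D_\nu)$.
\epf

\section{Connections on log terminal singularities}

In this section, $R$ is the completed local ring of a complex variety at a closed klt point. The degeneration we need comes from birational geometry. Every klt singularity has a Koll\'ar component \cite[Lemma~1]{x14}. The corresponding divisorial valuation is centred at the closed point, and its associated graded ring is finitely generated and klt \cite[Theorem~4.1]{xz22}. Thus its valuation ideals give a klt degeneration of $R$.

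\begin{theorem}\label{main}
For a reflexive $R$-module $M$, the following are equivalent:
\begin{itemize}
\item[1)] $M$ admits a connection.
\item[2)] $M$ admits an integrable connection.
\item[3)] $(M\ot R')^{**}$ is free for some quasi-\'etale cover $R\subseteq R'$.
\item[4)] $M$ is a module of covariants.
\end{itemize}
\end{theorem}
\bpf
The implications $4)\Rightarrow2)\Rightarrow1)$ were noted in Section~1.

Assume 3). Passing to the Galois closure, we may suppose that $R'$ is Galois, with group $G$. Put $M'=(M\ot R')^{**}$ and $V=M'/\fm'M'$. An equivariant $\C$-linear section $V\to M'$ gives an equivariant isomorphism $R'\ot V\cong M'$. Taking invariants yields 4).

It remains to prove $1)\Rightarrow3)$. If $\dim R\leq2$, then $R$ has a regular quasi-\'etale cover, and Lemma~\ref{free} applies. Let $\dim R\geq3$. We may replace $R$ by its index-one cover and $M$ by its reflexive pull-back. So we assume that $R$ is Gorenstein.

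Choose a klt degeneration as above. The algebra $\cR$ is Cohen--Macaulay because $A$ is. Since $s$ is a prime element, restriction identifies the class group of $\cR$ with that of $R[s,s^{-1}]$. The canonical class of $\cR$ is therefore trivial, and $\cR$ and $A$ are Gorenstein. Hence each of the finitely many singular points of codimension two on $\Spec A$ is transversally Du Val. By Propositions~\ref{back} and~\ref{duval}, $M$ is a module of covariants, and 3) follows.
\epf

Let $G$ be the \'etale fundamental group of the regular locus of $\Spec R$. By Popescu's theorem and smooth base change, it agrees with the corresponding group for the henselian local ring. So it is finite by \cite{b21}. The universal quasi-\'etale cover $\widetilde R$ is again the completed local ring of a variety at a klt point. We obtain a McKay-type correspondence in every dimension.

\begin{corollary}\label{mckay}
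The assignment $V\mapsto(\widetilde R\ot V)^G$ is a bijection from the isomorphism classes of representations of $G$ to those of reflexive $R$-modules that admit a connection. Irreducible representations correspond to indecomposable modules. In particular, all these modules are MCM, and only finitely many of them are indecomposable.
\end{corollary}
\bpf
Surjectivity is Theorem~\ref{main}. The representation $V$ is recovered from $M$ as the fibre of $(M\ot\widetilde R)^{**}$ at the closed point. Both constructions respect direct sums, and a summand of a module with a connection has a connection. Finally, $\widetilde R$ is Cohen--Macaulay.
\epf

\begin{example}\em
Suppose that $R$ is a klt complete intersection that is regular in codimension two. Then $G$ is trivial by Grothendieck's purity theorem \cite[Exp.~X]{sga2}. Hence every reflexive $R$-module with a connection is free. The simple singularities of dimension at least three are of this kind. So \cite[Theorem~16]{eg08} is a special case, and its Cohen--Macaulay hypothesis can be weakened to reflexivity.
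\hfill$\Diamond$
\end{example}

The Lipman--Zariski theorem for klt spaces \cite[Theorem~6.1]{gkkp} says that a klt point with free tangent module is smooth. It yields the following characterisation, in which neither the curvature nor the torsion is restricted.

\begin{corollary}
The module $\Der R$ admits a connection if and only if $R$ is a quotient singularity.
\end{corollary}
\bpf
The reflexive pull-back of $\Der R$ to $\widetilde R$ is $\Der\widetilde R$. By Theorem~\ref{main}, $\Der R$ admits a connection exactly when this module is free. By the Lipman--Zariski theorem, this happens exactly when $\widetilde R$ is regular.
\epf

\begin{remark}\em
Theorem~\ref{main} does not extend to log canonical singularities. On the cone over an elliptic curve, a non-torsion line bundle of degree zero gives a reflexive module of rank one with an integrable connection. Its class has infinite order, so it is not a module of covariants. Note also that the theorem is local. It says nothing about the existence of global flat connections on a projective variety.
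\hfill$\Diamond$
\end{remark}

\section{Appendix: Complete intersections}

For modules of sufficient depth over a complete intersection, the klt hypothesis is not needed. The reason is that a connection then takes its values in $M\ot\Omega_R$ itself.

\begin{theorem}\label{ci}
Let $R=\C[[x_1,\dots,x_l]]/(f_1,\dots,f_c)$ be a complete intersection that is regular in codimension two. Let $M$ be a reflexive $R$-module with $\operatorname{depth}M_\fp\geq3$ at every singular prime $\fp$; for instance, $M$ may be MCM. Then $M$ admits a connection if and only if it is free.
\end{theorem}
\bpf
The Jacobian matrix gives an exact sequence $0\to R^c\to R^l\to\Omega_R\to0$. As $M$ is torsion-free, the sequence
\[
0\longrightarrow M^c\longrightarrow M^l\longrightarrow M\ot\Omega_R\longrightarrow0
\]
is exact as well. Hence $M\ot\Omega_R$ has depth at least two at each singular prime. At each regular prime it is reflexive, because $\Omega_R$ is free there. So $M\ot\Omega_R$ is reflexive. A connection on $M$ therefore satisfies the hypothesis of Lemma~\ref{free}, and $M$ is free. The converse is clear.
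\epf

\begin{corollary}
Let $Y$ be a smooth complete intersection of dimension at least two in a projective space. Let $\mathcal E$ be a vector bundle on $Y$ with $H^1(Y,\mathcal E(k))=0$ for all $k\in\Z$. If $\mathcal E$ admits a holomorphic connection, then it is trivial.
\end{corollary}
\bpf
The graded module $\bigoplus_kH^0(Y,\mathcal E(k))$ has depth at least three at the vertex of the cone over $Y$. It carries the pulled-back connection. By Theorem~\ref{ci}, its completion is free, so $\mathcal E\cong\bigoplus_i\cO_Y(a_i)$. Each summand has a connection, whence all the $a_i$ are zero.
\epf

\end{document}
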